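\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\clt}{\mbox{\bf CL13}}
\newcommand{\tgd}{\mathbin{\ooalign{$\vee$\cr\hidewidth$\shortmid$\hidewidth\cr}}}
\newcommand{\tgc}{\mathbin{\ooalign{$\wedge$\cr\hidewidth$\shortmid$\hidewidth\cr}}}
\newcommand{\sqc}{\mathbin{\bigtriangleup}}
\newcommand{\sqd}{\mathbin{\bigtriangledown}}
\newcommand{\seq}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definitionn}[theorem]{Definition}
\newtheorem{examplee}[theorem]{Example}
\newenvironment{definition}{\begin{definitionn}\rm}{\end{definitionn}}
\newenvironment{example}{\begin{examplee}\rm}{\end{examplee}}
\newenvironment{proof}{\par\noindent{\bf Proof.} }{\ \rule{2mm}{2mm}\par\medskip}

\begin{document}

\title{A short soundness and completeness proof\\ for computability logic with toggling operators}
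\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
{\em Computability logic} reads formulas as games, and calls a formula valid when a machine can win it under every interpretation. Japaridze proved that his system $\clt$ derives exactly the valid formulas built from elementary and general atoms by negation and the parallel, toggling, sequential and choice connectives. This paper gives a shorter proof of that theorem, including the effective construction of uniform solutions and the $\Delta_3$ bound on counterinterpretations. Both directions come from one strategy in an auxiliary game on formulas. The strategy handles toggling by always attending first to the adversary's least often switched subformula. General atoms are refuted directly, by having the environment sign each of their occurrences with its number. No auxiliary calculus and no translation of proofs is needed.
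\end{abstract}

\noindent{\em MSC}: primary: 03B47; secondary: 03B70; 68Q10; 91A05

\smallskip
\noindent{\em Keywords}: Computability logic; Game semantics; Toggling operators; Completeness

\section{Introduction}

{\em Computability logic} (CoL) is Japaridze's theory of interactive computational problems \cite{Jap03,Japfin}. A problem is a game between a machine and its environment, and a connective is an operation on games. Conjunction and disjunction each come in four sorts, according to how a player has to decide between the components. The {\em parallel} sort asks for no decision, and the {\em choice} sort for one irrevocable decision. The {\em sequential} sort lets the player advance through the components in order. The {\em toggling} sort lets it change its mind any finite number of times.

The propositional logic of these connectives was axiomatized in stages. Parallel and choice connectives were treated in \cite{CL1,CL2}, and sequential ones in \cite{Japseq}. Toggling connectives were added in \cite{Japtog}, whose main theorem is the soundness and completeness of the system $\clt$ for all four sorts. The system is presented again in the surveys \cite{survey,fund}, but we know of no proof of the theorem other than the original one.

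That proof has three parts. For soundness, a machine travels through a proof tree annotated with ``hyperformulas'', backtracking when the environment moves, and its limit behavior is analyzed. For completeness without general atoms, the construction is repeated for a dual calculus and followed by a diagonalization. Finally, general atoms are expanded into formulas called molecules, and an induction on derivations converts a proof of the expanded formula into a proof of the original one.

The present paper proves the same theorem (Theorem \ref{main}) with the following three simplifications.
\begin{itemize}
\item {\em One strategy serves both directions.} It is a strategy in an auxiliary game that we call a debate. The machine uses it when the formula is provable, and the environment when it is not.
\item {\em Counting replaces backtracking.} In every round the strategy works out its toggling decisions from scratch, starting with the adversary's least often switched subformulas. No location in a proof tree has to be maintained, and the limit behavior can be read off directly.
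\item {\em Signing replaces the translation of proofs.} Inside the $i$th occurrence of a general atom, the environment always chooses component $i$. Two occurrences can then become complementary only if the machine names each in the other, and this event is an application of the matching rule of $\clt$.
\end{itemize}

Several ingredients are borrowed. The use of copycat for the matching rule, the shape of the molecules, and the intuition that the environment should choose differently in different occurrences are from \cite{CL2,Japtog}. The diagonalization is that of \cite{CL1,Japtog}, and our Lemma \ref{rules} is the observation behind the dual calculi of those papers. Debates are a relative of Japaridze's abstract resource semantics \cite{Cirq,fromto}, also studied by Mezhirov and Vereshchagin \cite{MV}, where pairing two literals counts as a move. In \cite{fromto} that semantics is shown to agree with validity in the uniform sense, and easier soundness and completeness proofs are named as an expected application. Our counters do the job that latest appearance records \cite{GH} do in the theory of infinite games: they eventually separate what happens finitely often from what happens infinitely often. All of these ideas are worked out below in the form needed, and no lemma of \cite{Japtog} is assumed.

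\section{Games and operations defined formally}\label{sgames}

We recall the definitions of \cite{Japfin,Japtog}. The players are $\top$ (the machine) and $\bot$ (the environment). The letter $\wp$ ranges over them, and $\neg\wp$ is the adversary of $\wp$. A {\bf run} is a finite or infinite sequence of moves (strings), each labeled with a player. Reversing all labels of a run $\Gamma$ gives $\neg\Gamma$.

A {\bf constant game} specifies the legal runs and the winner of each run. A run is legal iff all of its nonempty finite initial segments are. An illegal run is {\bf $\wp$-illegal} if its first illegal move is $\wp$'s, and then $\wp$ loses it. A special move $\spadesuit$ is always illegal. In the two {\bf elementary} games, written $\top$ and $\bot$ after their winners, only the empty run is legal. A run $\Gamma$ is legal in the {\bf negation} $\neg A$ iff $\neg\Gamma$ is legal in $A$, and $\wp$ wins $\Gamma$ in $\neg A$ iff $\neg\wp$ wins $\neg\Gamma$ in $A$.

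A run $\Delta$ is a {\bf $\wp$-delay} of $\Gamma$ if each player makes the same sequence of moves in both and, whenever the $n$th move of $\wp$ comes after the $k$th move of $\neg\wp$ in $\Gamma$, it does so in $\Delta$. A constant game is {\bf static} if, for either $\wp$, every $\wp$-delay of a $\wp$-won run is $\wp$-won. By symmetry, the negation of a static game is static.

We call $\top$ the {\bf owner} of every disjunction and $\bot$ the owner of every conjunction. A combination of constant games $A_1,\ldots,A_n$ ($n\geq2$) with owner $\wp$ is played as follows.
\begin{itemize}
\item {\bf Parallel} ($\vee,\wedge$). Each move has the form $i.\alpha$ and counts as the move $\alpha$ in $A_i$. The subrun in each $A_i$ must be legal. The owner wins iff it wins in some component.
\item {\bf Toggling} ($\tgd,\tgc$). The same moves are legal, and the owner may also make {\bf switches} $i\in\{1,\ldots,n\}$. The {\bf active} component is the one named by the latest switch, or $A_1$ if there has been none. The owner wins iff it switches finitely often and wins in the eventually active component.
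\item {\bf Sequential} ($\sqd,\sqc$). This is the toggling combination with the switches required to come in the order $2,3,\ldots$, without gaps.
\item {\bf Choice} ($\sqcup,\sqcap$). The first move, if any, must be the owner's {\bf choice} $i\in\{1,\ldots,n\}$, and the rest must be a legal run of $A_i$. The owner wins iff it makes a choice and wins the rest.
\end{itemize}
Note that moves in inactive components of toggling and sequential combinations are legal.

A {\bf valuation} assigns positive integers to variables. A {\bf game} $A$ gives a constant game $e[A]$ for each valuation $e$, and the above notions and operations apply to games valuation by valuation. Elementary games are thus {\bf predicates}. A predicate is {\bf finitary} if it depends on finitely many variables.

An {\bf HPM} is a Turing machine that can read the valuation and the current run, and can make at most one move per step. Its environment may make any finite number of moves before each step. An {\bf EPM} differs in that the environment may move only when the machine grants permission, at most once each time; permission must be granted infinitely often. A machine {\bf wins} $A$ if, for every $e$, every run it can generate on $e$ is $\top$-won in $e[A]$. A game is {\bf computable} if some HPM wins it. The two models win the same static games \cite{Jap03}, but we shall not need this, since our solutions work in both.

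\section{Logic $\clt$}\label{slogic}

There are infinitely many {\bf elementary atoms} $p,q,\ldots$ and {\bf general atoms} $P,Q,\ldots$. A {\bf literal} is an atom (a {\bf positive} literal) or a negated atom (a {\bf negative} one). {\bf Formulas} are built from literals and the constants $\top,\bot$ by the eight connectives above, each of any arity $n\geq 2$. An {\bf interpretation} $^*$ sends elementary atoms to predicates and general atoms to static games, and so sends each formula $F$ to a game $F^*$. The formula $F$ is {\bf valid} if $F^*$ is computable for every $^*$.

We use the following terminology.
\begin{itemize}
\item A {\bf node} is an occurrence of a subformula, literals being regarded as indivisible. A node is {\bf semisurface} if it is in the scope of no choice connective, and {\bf surface} if it is in the scope of parallel connectives only. The {\bf head} of a sequential node is its first component.
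\item To {\bf forfeit} a compound node with owner $\wp$ is to replace it by the constant $\neg\wp$.
\item A formula is {\bf quasielementary} if it has no general literals, choice nodes or sequential nodes. Any formula $H$ yields a quasielementary formula $|H|$: forfeit the choice nodes, replace the sequential nodes by their heads, and replace the general literals by $\bot$.
\item For quasielementary $H$, forfeiting the toggling nodes yields a classical formula $\|H\|$. If this is a tautology, $H$ is {\bf stable}.
\item A {\bf $\wp$-selection} in a quasielementary formula replaces a surface toggling node owned by $\wp$ by one of its components.
\item A {\bf $\wp$-commitment} in a formula $H$ is one of the following operations:
\begin{enumerate}
\item replacing a semisurface choice node owned by $\wp$ by one of its components;
\item deleting the head of a semisurface sequential node owned by $\wp$ (if only one component remains, it replaces the node);
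\item for $\wp=\top$ only, a {\bf match}: replacing two semisurface general literals $P$ and $\neg P$ by $p$ and $\neg p$, for an elementary atom $p$ absent from $H$.
\end{enumerate}
\end{itemize}

\begin{definition}
In these terms, the six rules of $\clt$ \cite{Japtog}, each with conclusion $H$, are as follows.
\begin{description}
\item[$(\tgc)$:] $H$ is quasielementary and stable. The premises (possibly none) are the results of all $\bot$-selections in $H$.
\item[$(\tgd)$:] $H$ is quasielementary. The premise is the result of a $\top$-selection in $H$.
\item[$({\sqc}{\sqcap})$:] $H$ is not quasielementary. The premises are $|H|$ and the results of all $\bot$-commitments in $H$.
\item[$(\sqcup)$, $(\sqd)$, $(\mathrm{M})$:] The premise is the result of a $\top$-commitment in $H$ of type 1, 2 or 3, respectively.
\end{description}
\end{definition}

Let the {\bf size} of a formula be its number of nodes, with general literals counted twice. Selections and commitments decrease size, and every premise is smaller than its conclusion. Provability is invariant under permutations of elementary atoms, so it does not matter which fresh atom a match uses. Up to that atom, a formula is the conclusion of finitely many rule applications. Hence provability is decidable, by recursion on size.

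\begin{theorem}[Japaridze \cite{Japtog}]\label{main}
A formula $F$ is provable in $\clt$ if and only if it is valid. Moreover:

a) From a $\clt$-proof of $F$ one can effectively obtain an EPM that wins $F^*$ for every interpretation $^*$.

b) If $F$ is unprovable, there is an interpretation $^*$ such that $F^*$ is not computable, each elementary atom of $F$ is sent to a finitary $\Delta_3$ predicate, and each general atom of $F$ is sent to a game
\[(A^1_1\sqcup\ldots\sqcup A^1_m)\sqcap\ldots\sqcap(A^m_1\sqcup\ldots\sqcup A^m_m)\]
in which all $A^a_b$ are finitary $\Delta_3$ predicates.
\end{theorem}

Section \ref{sprel} contains what is common to the two directions. Soundness with clause (a) is proven in Section \ref{ssound}, and completeness with clause (b) in Section \ref{scompl}.

\section{Preliminaries for the soundness and completeness proofs}\label{sprel}

Fix a formula $F$ for the rest of the paper. Give its general literal nodes distinct numbers from $\{1,\ldots,m\}$, where $m\geq2$. For every general atom $P$ of $F$ and all $a,b\in\{1,\ldots,m\}$, reserve a separate {\em elementary} atom $P_{ab}$ not occurring in $F$.

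When $F$ is transformed by the operations of Section \ref{slogic}, the surviving nodes keep their identity. We agree that a match of node $a$, carrying $P$, with node $b$, carrying $\neg P$, always uses the atom $P_{ab}$. This atom is fresh, because a node can be matched only once.

\subsection{The rules read from both sides}

Let $\pi$ be the player $\top$ if $F$ is provable, and $\bot$ otherwise. Call a formula {\bf safe} if it and $F$ are both provable or both unprovable. Call a commitment or selection safe if its result is. Safety is decidable.

\begin{lemma}\label{rules}
Let $H$ be safe.
\begin{enumerate}
\item If no $\pi$-commitment in $H$ is safe, then $|H|$ is safe and so is every $\neg\pi$-commitment in $H$.
\item If $H$ is quasielementary and no $\pi$-selection in $H$ is safe, then every $\neg\pi$-selection in $H$ is safe, and $H$ is stable iff $\pi=\top$.
\end{enumerate}
\end{lemma}

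\begin{proof}
A quasielementary $H$ equals $|H|$ and admits no commitments, so in clause 1 we may assume that $H$ is not quasielementary.

Let $\pi=\top$, so that $H$ is provable. By the hypothesis, the last rule in a proof of $H$ can only be $({\sqc}{\sqcap})$ in clause 1 and $(\tgc)$ in clause 2. This gives both conclusions.

Let $\pi=\bot$, so that $H$ is unprovable. Every $\top$-commitment or $\top$-selection is safe, since $H$ follows from its result. In clause 1, all $\bot$-commitments have provable results, so $|H|$ is unprovable, or else $({\sqc}{\sqcap})$ would yield $H$. In clause 2, all $\bot$-selections have provable results, so $H$ is not stable, or else $(\tgc)$ would yield $H$.
\end{proof}

\subsection{Debates}

\begin{definition}
A {\bf debate} has a {\bf current formula}, initially $F$, and lasts infinitely many rounds. In each round $\pi$ takes finitely many actions, and then $\neg\pi$ takes at most one. An {\bf action} of a player $\wp$ is either
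\begin{itemize}
\item a $\wp$-commitment in the current formula, whose result becomes the current formula, or
\item a switch at a semisurface toggling node of the current formula owned by $\wp$. It makes a component active, as in Section \ref{sgames}, and leaves the formula unchanged.
\end{itemize}
Since commitments decrease size, the current formula eventually stays equal to some {\bf final formula}. The {\bf residue} $R$ is obtained from the final formula by forfeiting the choice nodes, replacing the sequential nodes by their heads, and {\bf resolving} the toggling nodes. To resolve a node is to forfeit it if it was switched infinitely often, and to replace it by its eventually active component otherwise.

Thus $R$ is a $\wedge,\vee$-combination of literals and constants, and $|R|$ is the classical formula that has $\bot$ in place of the general (that is, unmatched) literals of $R$. The debate is {\bf won} by $\top$ if $|R|$ is a tautology, and by $\bot$ otherwise.
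\end{definition}

Here is what $\pi$ does in each round. ``First'' refers to any fixed effective ordering.

\medskip
\noindent{\bf Procedure} TURN: While the current formula admits a safe $\pi$-commitment, make the first one. Then set a scratch variable $Q$ to $|H|$, where $H$ is the current formula, and repeatedly apply the first applicable case:
\begin{description}
\item[Case 1:] {\em $Q$ admits a safe $\pi$-selection.} Apply the first one to $Q$. In the debate, switch to the selected component, unless it is already active.
\item[Case 2:] {\em $Q$ has surface toggling nodes owned by $\neg\pi$.} Take the one that has been switched the fewest times so far (the leftmost, in case of a tie), and replace it in $Q$ by its active component.
\item[Case 3:] {\em Otherwise,} stop.
\end{description}

By clause 1 of Lemma \ref{rules}, the initial value of $Q$ is safe, and the current formula remains safe after the adversary's action. By clause 2, $Q$ remains safe. Both loops decrease size, so TURN terminates. A program for it can be obtained effectively from $F$.

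\begin{example}
Let $F$ be the provable formula $(p\tgc\neg p)\vee(p\tgd\neg p)$. Neither $\top$-selection in it is safe. So each TURN replaces the left disjunct by its active literal, and then selects the opposite literal on the right. If $\bot$ stops switching, so does $\top$, and the residue is $p\vee\neg p$ or $\neg p\vee p$. Otherwise the left disjunct of the residue is $\top$.
\end{example}

\begin{lemma}\label{win}
Player $\pi$ wins every debate in which it follows {\rm TURN} in each round.
\end{lemma}

\begin{proof}
Let $H$ be the final formula and $R$ the residue. Call a toggling node owned by $\neg\pi$ {\em calm} if it is switched finitely often, and {\em restless} otherwise. In all sufficiently late rounds the current formula is $H$, the calm nodes have received their last switches, and every restless node has been switched more often than every calm one.

Consider such a round. If Case 1 applies to $Q$, the next value of $Q$ does not depend on the round. The same holds if Case 2 applies and $Q$ has a calm surface node: a calm node is then taken, and the counts and active components of calm nodes no longer change. So in all late rounds $Q$ goes through the same values, from $|H|$ up to the first formula $L$ that has neither a safe $\pi$-selection nor a calm surface node.

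Each node eliminated on the way to $L$ is switched finitely often and is replaced by its eventually active component. For calm nodes this is clear. For a node of $\pi$, the first late round makes the selected component active, and every later round selects the same component and so makes no switch there.

Now $|R|$ is the result of resolving the toggling nodes of $|H|$. By the previous paragraph, it is also the result of resolving those of $L$. Compare it with $\|L\|$. The surface toggling nodes of $L$ owned by $\neg\pi$ are restless, so they become the constant $\pi$ in both formulas. Those owned by $\pi$ become the constant $\neg\pi$ in $\|L\|$, and some classical formulas in $|R|$. By the monotonicity of $\wedge$ and $\vee$, the formula $\|L\|$ implies $|R|$ if $\pi=\top$, and $|R|$ implies $\|L\|$ if $\pi=\bot$. By clause 2 of Lemma \ref{rules}, $\|L\|$ is a tautology iff $\pi=\top$. Hence $|R|$ is a tautology iff $\pi=\top$.
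\end{proof}

\subsection{Debates and runs}\label{sruns}

Consider a legal run $\Gamma$ of a game $e[F^*]$. A node of $F$ becomes {\bf open} once, in every choice node properly containing it, the component containing it has been chosen. Each move of $\Gamma$ is made at an open node. It is either a move inside a general literal or a {\bf structural} move, that is, a choice or switch at a compound node of $F$. The node can be found from the prefix of the move and the choices that opened it, without knowing $^*$ or $e$.

Choices, sequential switches and toggling switches correspond, respectively, to commitments of type 1, commitments of type 2 and switches in a debate. To {\bf enter} a structural move in a debate is to perform the corresponding action if its node is still in the current formula, and to do nothing otherwise. A debate {\bf follows} $\Gamma$ if its actions other than matches arise by entering all structural moves of $\Gamma$ one at a time, each player's moves in their order, and each move after the choices that opened its node.

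During this process, a node of the current formula is semisurface exactly when the choices entered so far have opened it. So entering a move never calls for a forbidden action. Conversely, once a player's earlier structural moves have been entered, any action of that player other than a match corresponds to a legal move.

\begin{lemma}\label{eval}
Suppose a debate with residue $R$ follows $\Gamma$. Count a literal node of $R$ as true iff $\top$ wins the subrun of $\Gamma$ at that node of $F$. Then $\top$ wins $\Gamma$ iff $R$ is true.
\end{lemma}

\begin{proof}
A structural move produces no action only if its node lies in a deleted head, and such a component affects neither $R$ nor the winner of $\Gamma$. All other choices and switches are recorded in the debate. Thus, apart from the renaming of matched literals, $R$ comes from $F$ by replacing each choice node by its chosen component and each sequential or toggling node by its eventually active component, forfeiting the node when there is no such component. By Section \ref{sgames}, these replacements preserve the winner at each node, and the parallel connectives combine winners classically.
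\end{proof}

\section{The soundness of $\clt$}\label{ssound}

Assume $F$ is provable, so that $\pi=\top$. The idea is to conduct a debate alongside the real play, and to play copycat between matched literals. Our machine $\cal S$ repeats the following round forever.

\medskip
\noindent{\bf Procedure} PLAY:
\begin{description}
\item[Step 1:] Execute TURN. For each action other than a match, make the corresponding move.
\item[Step 2:] Read the earliest unread move of the environment, if there is one. If it is structural, enter it in the debate. (A move that cannot be parsed or entered is ignored.)
\item[Step 3:] For each pair of nodes matched so far, take the environment's moves in either node that have been read but not yet copied, and make them, in order, in the other node.
\end{description}

Step 3 applies even if a matched node has left the current formula, since the node remains open. As described, $\cal S$ is an HPM. To make it an EPM, let it grant permission at the start of Step 2. The argument below covers both versions. Each round takes finite time, so every move of the environment is eventually read, and the EPM grants permission infinitely often. The machine is obtained effectively from $F$, hence from any proof of $F$, and it does not depend on an interpretation.

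Fix $^*$, $e$ and a run $\Gamma$ generated by $\cal S$. We show that $\top$ wins $\Gamma$ in $e[F^*]$.

{\em Copycat.} Let $u,v$ be two matched nodes, in either order, carrying the static games $A$ and $\neg A$. Consider any run in which $\top$'s moves at each of them are exactly the copies, in order, of $\bot$'s moves at the other, each copy coming after its original. For the subruns $\Theta_u,\Theta_v$ at these nodes,
\begin{equation}\label{delay}
\mbox{\em $\Theta_u$ is a $\top$-delay of $\neg\Theta_v$.}
\end{equation}
Indeed, each player makes the same moves in $\Theta_u$ and in $\neg\Theta_v$. Suppose the $k$th $\bot$-move precedes the $n$th $\top$-move in $\neg\Theta_v$. Then the following occur in this order: $\bot$'s $k$th move at $u$, its copy at $v$, $\bot$'s $n$th move at $v$, its copy at $u$. So the $k$th $\bot$-move precedes the $n$th $\top$-move in $\Theta_u$ as well.

{\em Legality.} Suppose $\Gamma$ is $\top$-illegal. By Section \ref{sruns}, its first illegal move is not made in Step 1, so it is a copy made at a node $u$ matched with some $v$. Cut $\Gamma$ after that move and append the copies still owed at $u$ and $v$, so that (\ref{delay}) applies. Then $\Theta_u$ is $\top$-illegal in $A$. The run $\neg\Theta_v$ is not, because the environment's moves at $v$ were legal. Therefore $\seq{\neg\Theta_v,\bot\spadesuit}$ is $\bot$-illegal and won by $\top$ in $A$, while its $\top$-delay $\seq{\Theta_u,\bot\spadesuit}$ is lost by $\top$. This is impossible, as $A$ is static.\footnote{This use of $\spadesuit$ is standard; compare Lemma 4.7 of \cite{Jap03}.} Since $\top$ wins all $\bot$-illegal runs, we may now assume that $\Gamma$ is legal.

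{\em Winning.} The debate follows $\Gamma$. In particular, the choices that opened the node of an environment's move are made or read by $\cal S$ before that move is read. Let $R$ be the residue. By Lemma \ref{win}, $|R|$ is a tautology.

Of any two matched nodes $u,v$, the machine wins at least one. For if it loses $\Theta_v$ in $\neg A$, then $\neg\Theta_v$ is $\top$-won in $A$, and so is $\Theta_u$, by (\ref{delay}) applied to $\Gamma$.

Give the elementary atoms of $F$ their truth values under $^*$ and $e$. Make each atom $P_{ab}$ introduced by a match true iff $\top$ wins at node $a$; if it is false, $\top$ wins at node $b$. Then $\top$ wins at every literal node of $|R|$ that this assignment makes true. The assignment satisfies $|R|$, and $|R|$ has $\bot$ at the remaining literal nodes of $R$. By monotonicity, $R$ is true in the sense of Lemma \ref{eval}, so $\top$ wins $\Gamma$.

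Thus $F$ is valid, and clause (a) of Theorem \ref{main} holds.

\section{The completeness of $\clt$}\label{scompl}

Assume $F$ is unprovable, so that $\pi=\bot$. We first let the environment play, against any given machine, so that some truth assignment makes the machine lose. We then use the value of a variable to give each machine its own assignment.

\subsection{The counterstrategy}

From now on, read each general atom $P$ of $F$ as
\begin{equation}\label{molecule}
(P_{11}\sqcup\ldots\sqcup P_{1m})\sqcap\ldots\sqcap(P_{m1}\sqcup\ldots\sqcup P_{mm}).
\end{equation}
In $P$, the environment chooses the first index and then the machine chooses the second. In $\neg P$, the machine chooses the first and then the environment the second. We continue to regard these as moves inside a literal of $F$, not as structural moves.

An {\bf assignment} $\tau$ gives truth values to the elementary atoms of $F$ and to all the $P_{ab}$. There are finitely many assignments, and each turns $F$ into a constant game $F^\tau$. All these games have the same legal runs, and legality of finite runs is decidable. Against a given HPM on a given valuation, the environment repeats the following round forever.

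\medskip
\noindent{\bf Procedure} COUNTERPLAY:
\begin{description}
\item[Step 1:] Execute TURN, making the move that corresponds to each action.
\item[Step 2:] In each open general literal of $F$ where it is the environment's turn to choose, choose the number of that node.
\item[Step 3:] Let the machine make one step. If it makes an illegal move, never move again. If it makes a structural move, enter it in the debate. If it moves inside a general literal, check whether the current formula now has a node $a$ carrying some $P$ and a node $b$ carrying $\neg P$ such that the machine has chosen $b$ in node $a$ and $a$ in node $b$. If so, record the match of $a$ and $b$ as $\top$'s action.
\end{description}

The machine chooses at most once in each literal, and this choice names the only possible partner of that literal. So one move causes at most one match. Both nodes of the match are open, hence semisurface, so the match is a permitted action. All moves of the environment are legal.

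\begin{lemma}\label{lose}
For every run $\Gamma$ generated in this way, there is an assignment $\tau$ such that $\bot$ wins $\Gamma$ in $F^\tau$.
\end{lemma}

\begin{proof}
If $\Gamma$ is illegal, it is $\top$-illegal and any $\tau$ will do. Otherwise the debate follows $\Gamma$. Let $R$ be its residue. By Lemma \ref{win}, we can give truth values to the atoms of $|R|$ so that $|R|$ is false.

Consider the nodes of $R$ that are general literals in $F$. They are all open, and by Step 2 the environment makes every choice due from it there. If the machine never chooses in such a node, it loses there under every assignment. Otherwise the play in the node {\em reaches} a literal: a positive node $a$ reaches $P_{ab}$, where $b$ is the machine's choice, and a negative node $b$ reaches $\neg P_{ab}$, where $a$ is the machine's choice. In particular, a matched node reaches exactly the literal that it carries in $|R|$.

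If two different nodes of $R$ reach literals with the same atom $P_{ab}$, they must be the positive node $a$ and the negative node $b$, and the machine has named each in the other. Both were in the current formula throughout, so Step 3 matched them. Consequently, an atom reached at an unmatched node of $R$ is reached at no other node of $R$, and does not occur in $|R|$. We can therefore extend our truth values to an assignment $\tau$ that falsifies all literals reached at unmatched nodes of $R$.

In $F^\tau$ the machine loses at each unmatched general literal of $R$, which is where $|R|$ has $\bot$. At any other literal node of $R$, it wins iff the literal that $|R|$ has there is true under $\tau$. Since $|R|$ is false under $\tau$, Lemma \ref{eval} shows that $\bot$ wins $\Gamma$.
\end{proof}

\subsection{The counterinterpretation}

Let ${\cal N}_1,{\cal N}_2,\ldots$ be an effective list of all HPMs, and let $e_c$ be the valuation that sends every variable to $c$. Let $\Gamma_c$ be the run generated by COUNTERPLAY against ${\cal N}_c$ on $e_c$. Its first $t$ rounds can be computed from $c$ and $t$; no interpretation is involved. Using Lemma \ref{lose}, let $\tau_c$ be the first assignment $\tau$ for which $\bot$ wins $\Gamma_c$ in $F^\tau$.

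Fix a variable $x$. For each atom $p$ in the domain of the assignments, define the predicate $p^*$ by
\[\mbox{\em $p^*$ is true at $e$ iff $\tau_{e(x)}$ makes $p$ true.}\]
It depends on $x$ only, so it is finitary. Interpret each general atom $P$ of $F$ as the game (\ref{molecule}) built from the predicates $P_{ab}^*$. Like every choice combination of predicates, this game is static \cite{Jap03}. Interpret all remaining atoms as $\bot$.

Then $e_c[F^*]=F^{\tau_c}$, so on the valuation $e_c$ the machine ${\cal N}_c$ generates a run that it loses, namely $\Gamma_c$. As this holds for every $c$, the game $F^*$ is not computable.

It remains to bound the complexity of $p^*$. Consider the following finitely many questions about $c$.
\begin{itemize}
\item Is an illegal move made in some round of $\Gamma_c$?
\item For each possible choice, whether structural or inside a general literal: is it made in some round?
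\item For each component of each sequential or toggling node: is it active from some round on?
\end{itemize}
Each question is $\Sigma_2$. The answers determine the winner of $\Gamma_c$ in $F^\tau$ for every $\tau$, and so they determine $\tau_c$. Hence $p^*$ is a Boolean combination of $\Sigma_2$ predicates, and is therefore $\Delta_3$. This proves clause (b), and with it Theorem \ref{main}.

\end{document}
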